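# (1+1) dimensional Dirac equation with non Hermitian interaction: an exact criterion for real energies

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the (1+1) dimensional Dirac equation with general $\mathcal{PT}$ symmetric vector, scalar and pseudoscalar interactions whose non Hermitian part vanishes at infinity. For a massive fermion we prove that the spectrum is real in every real even electrostatic potential if and only if two explicit scalar differential equations have global solutions. A uniform version of this condition gives a bounded positive metric, with bounds independent of the electrostatic potential. For a class of pseudoscalar interactions we also derive real energies at strong coupling from pseudo supersymmetry. Exact thresholds are obtained in several examples.

## 1 Introduction

Sinha and Roy [1] found two solvable $\mathcal{PT}$ symmetric pseudoscalar interactions with real Dirac energies, and identified the underlying algebra as pseudo supersymmetry [2]. Further solvable models followed [3, 4], and the question of pseudo Hermiticity for mixed couplings was raised in [3]. Outside solvable models, reality has been proved under special hypotheses. These include a perturbation small compared with the level spacing [5], a small perturbation of a free Dirac operator [6, 7], a purely imaginary single lobe potential [8], and a Hermitian superpartner [9]. For periodic coefficients, Veliev [10] recently showed that the spectrum contains most of the real axis.

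Our aim is a condition that is necessary as well as sufficient. Reality can be destroyed when a real potential creates nearly degenerate levels [5, 11]. We therefore ask which non Hermitian interactions keep the spectrum real in *every* real even electrostatic potential. We answer this for all three Lorentz structures together, without assuming solvability, analyticity or level spacing. To our knowledge no such characterization was available.

Three tools come from earlier work. The weighted norms, and the type of equation that determines them, were used by Bastin and Coron [12] to stabilize hyperbolic systems. Proving reality by placing zeros in a half plane goes back, for polynomial potentials, to [13, 14], and is formulated with Blaschke products in [15]. The bound on the metric uses Clark's orthogonal kernels [16].

## 2 (1+1) dimensional Dirac equation

In the representation of [1], with $p=-i\,d/dx$ and $m\ge0$,

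$$H=\sigma_1p+V_t+\sigma_3(m+V_s)+\sigma_2V_p .$$

The potentials are locally bounded and their imaginary parts are bounded. On its maximal domain in $L^2(\mathbb R,\mathbb C^2)$, $H$ is then the sum of a self adjoint operator [17] and a bounded operator $iY$, where $Y(x)$ is a Hermitian matrix.

In terms of $f=(\psi_1+\psi_2)/\sqrt2$ and $g=(\psi_1-\psi_2)/\sqrt2$,

$$H=\begin{pmatrix}-i\partial_x+V_t&A\\ B&i\partial_x+V_t\end{pmatrix},\qquad A=m+V_s+iV_p,\quad B=m+V_s-iV_p. \tag{1}$$

We write

$$v=\operatorname{Im}V_t,\qquad M=\tfrac12(A+\bar B),\qquad N=\tfrac12(A-\bar B).$$

Thus $M$ is the Hermitian part of the coupling between $f$ and $g$, and $\|Y(x)\|=|v|+|N|$. If $Y(x)\to0$ at infinity, then $Y$ is a relatively compact perturbation, and the non real spectrum consists of eigenvalues.

**$\mathcal{PT}$ invariance and the reality criterion**

Let $(\mathcal{PT}\psi)(x)=\overline{\psi(-x)}$. Invariance of $H$, assumed throughout, means that each of $V_t,A,B$ satisfies $\overline{F(-x)}=F(x)$. A non Hermitian $V_t$, which was excluded in [1], is therefore allowed when $v$ is odd, as noted in [3].

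On $x\ge0$ consider the real equations

$$\tau_+'=2v\tau_++|A-\bar B\tau_+^2|,\qquad \tau_-'=-2v\tau_-+|B-\bar A\tau_-^2| . \tag{2}$$

They do not contain $\operatorname{Re}V_t$. From now on $\tau_\pm$ are the solutions with $\tau_\pm(0)=0$. They are nonnegative, and each either exists for all $x$ or tends to $+\infty$ at a finite point. The letter $W$ denotes a real even potential added to $V_t$.

**Theorem 1.** *Suppose that $Y(x)\to0$ as $|x|\to\infty$ and that $\int_0^\infty|AB|^{1/2}dx=\infty$. The following are equivalent.*

- *(a) $H+W$ has real spectrum for every locally bounded $W$.*
- *(b) $H+W$ has real spectrum for every smooth $W$ of compact support.*
- *(c) $\tau_+$ and $\tau_-$ are finite on $[0,\infty)$.*
- *(d) They are finite and $\tau_+\tau_-\le1$ on $[0,\infty)$.*

The integral condition holds, for instance, if $m>0$ and $V_s,V_p\to0$.

A *supersolution* of (2) is a locally absolutely continuous function satisfying the equation with $\ge$ in place of $=$, almost everywhere.

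**Theorem 2.** *Suppose that (2) has supersolutions $\rho_\pm$ on $[0,\infty)$ with $K^{-1}\le\rho_\pm\le K$ and $\rho_+\rho_-\le1$. Then, for every locally bounded $W$,*

$$\|e^{-it(H+W)}\|\le 2K^3\qquad(t\in\mathbb R).$$

*Moreover, $H+W$ is self adjoint in an inner product $\langle\cdot,\eta\,\cdot\rangle$ with $(2K^3)^{-2}\le\eta\le(2K^3)^2$.*

### 2.1 Non Hermitian Interaction of General Lorentz Structure

We first prove Theorem 2, and then use it to prove Theorem 1.

**Construction of the metric**

Absorb $W$ into $V_t$. Fix $L>0$ and put $R=(\rho_-(L)/\rho_+(L))^{1/2}$, so that $\rho_-(L)\le R\le1/\rho_+(L)$. Let $H_L$ be (1) on $[-L,L]$, with $g=Rf$ at both ends.

Rescaling $g$ by $R$ turns $H_L$ into a bounded perturbation of a self adjoint operator with simple eigenvalues $\pi j/2L$, $j\in\mathbb Z$. By Keldysh's theorem [18, Ch. V], a bounded perturbation of a self adjoint operator with resolvent in a Schatten class has discrete spectrum and complete root vectors. This applies to $H_L$.

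*Step 1: two weighted inequalities.* On $[0,L]$ define

$$\|\psi\|_+^2=\int\Big(\frac{|f|^2}{\rho_+}+\rho_+|g|^2\Big),\qquad \|\psi\|_-^2=\int\Big(\rho_-|f|^2+\frac{|g|^2}{\rho_-}\Big),$$

with inner products antilinear in the first entry, and

$$F_+=\frac{|f|^2}{\rho_+}-\rho_+|g|^2,\qquad F_-=\rho_-|f|^2-\frac{|g|^2}{\rho_-}.$$

If $H\psi=(\phi_1,\phi_2)$, then (1) gives

$$\begin{aligned}(|f|^2)'&=2v|f|^2+2\operatorname{Im}(A\bar fg)-2\operatorname{Im}(\bar f\phi_1),\\ (|g|^2)'&=-2v|g|^2+2\operatorname{Im}(\bar B\bar fg)+2\operatorname{Im}(\bar g\phi_2).\end{aligned}\tag{3}$$

Hence

$$F_+'=\Big(2v-\frac{\rho_+'}{\rho_+}\Big)\Big(\frac{|f|^2}{\rho_+}+\rho_+|g|^2\Big)+2\operatorname{Im}\Big[\Big(\frac A{\rho_+}-\rho_+\bar B\Big)\bar fg\Big]-2\operatorname{Im}\Big(\frac{\bar f\phi_1}{\rho_+}+\rho_+\bar g\phi_2\Big).$$

Since $2|fg|\le|f|^2/\rho_++\rho_+|g|^2$ and $\rho_+$ is a supersolution, the first two terms have a nonpositive sum. The same calculation for $F_-$ gives a nonnegative sum. If $g(L)=Rf(L)$, then $F_+(L)\ge0\ge F_-(L)$. Integration therefore yields

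$$2\operatorname{Im}\langle\psi,H\psi\rangle_+\le F_+(0),\qquad 2\operatorname{Im}\langle\psi,H\psi\rangle_-\ge F_-(0). \tag{4}$$

*Step 2: the eigenvalues of $H_L$ are real.* Let $y(x,E)$ solve $Hy=Ey$ with $y(L,E)=(1,R)$. Write $y(0,E)=(f_0(E),g_0(E))$ and $s=g_0/f_0$. By (4),

$$f_0\ne0,\ \ |s|\le K\quad(\operatorname{Im}E\ge0),\qquad g_0\ne0,\ \ |1/s|\le K\quad(\operatorname{Im}E\le0). \tag{5}$$

Put $s^*(E)=\overline{s(\bar E)}$. The solution satisfying the condition at $-L$ is $\overline{y(-x,\bar E)}$, so the eigenvalue condition is $s=s^*$.

By (5), $\Theta=s/s^*$ is analytic and bounded in the closed upper half plane. On the real axis $\Theta=e^{i\theta}$ with $\theta$ real. The Phragmén–Lindelöf principle gives $|\Theta|\le1$, so $\Theta$ is an inner function.

An eigenvalue with $\operatorname{Im}E>0$ would force $\Theta\equiv1$, contradicting discreteness. By $\mathcal{PT}$ symmetry there are none in the lower half plane either. The eigenvalues are thus the real $\lambda$ with $\Theta(\lambda)=1$. Since $\Theta$ is a nonconstant inner function, $\theta'(\lambda)>0$.

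*Step 3: the eigenfunctions.* Introduce the bilinear form $\{\psi,\chi\}=\int(f_\psi g_\chi+g_\psi f_\chi)\,dx$. On any interval,

$$\{H\psi,\chi\}-\{\psi,H\chi\}=-i\,[f_\psi g_\chi-g_\psi f_\chi]. \tag{6}$$

In particular, $H_L$ is symmetric for this form. Applying (6) on $[0,L]$ to $y(E)$ and $y(E')$, and letting $E'\to E$, gives $\{y,y\}_{[0,L]}=-if_0^2s'$.

Let $\psi_\lambda$ be the eigenfunction equal to $y/f_0$ on $[0,L]$ and to its $\mathcal{PT}$ image on $[-L,0]$. Then

$$\{\psi_\lambda,\psi_\lambda\}=2\operatorname{Im}s'(\lambda)=s(\lambda)\theta'(\lambda),\qquad |\{\psi_\lambda,\psi_\lambda\}|\ge\theta'(\lambda)/K. \tag{7}$$

A Jordan chain would make (7) vanish, by (6). So the $\psi_\lambda$ are complete, and they are mutually orthogonal for $\{\cdot,\cdot\}$.

*Step 4: a Bessel inequality.* For $\phi\in L^2(0,L)$ put

$$n(E)=\{y(\cdot,E),\phi\}_{[0,L]},\qquad b_\phi=n/f_0 .$$

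Let $D$ be (1) on $[0,L]$ with $f(0)=0$ and $g(L)=Rf(L)$. By (4), $-iD$ is dissipative for $\|\cdot\|_+$. By (5), $D-E$ is invertible for $\operatorname{Im}E>0$. The Lumer–Phillips theorem [19] shows that $e^{-itD}$, $t\ge0$, is a contraction semigroup.

Take $\phi$ in the domain of $D$, and let $g(0,t)$ be the boundary value of the second component of $e^{-itD}\phi$. By (4),

$$\frac d{dt}\|e^{-itD}\phi\|_+^2\le-\rho_+(0)|g(0,t)|^2,\qquad\text{so}\qquad \int_0^\infty|g(0,t)|^2dt\le K^2\|\phi\|^2 .$$

By (6), the second component of $(D-E)^{-1}\phi$ at $0$ equals $ib_\phi(E)$. Hence $b_\phi(E)=\int_0^\infty e^{iEt}g(0,t)\,dt$. The Paley–Wiener theorem puts $b_\phi$ in the Hardy space $H^2_+$ of the upper half plane, with

$$\int_{\mathbb R}|b_\phi|^2dE\le2\pi K^2\|\phi\|^2. \tag{8}$$

By density this holds for all $\phi$. The same argument with $g(0)=0$, the norm $\|\cdot\|_-$ and negative times shows that $n/g_0$ lies in the Hardy space $H^2_-$ of the lower half plane.

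On the real axis $\bar\Theta b_\phi=s^*\,n/g_0$, and $s^*$ is bounded in the lower half plane. Thus $b_\phi$ belongs to the model space

$$\mathcal K_\Theta=\{b\in H^2_+:\bar\Theta b\in H^2_-\}.$$

For real $\lambda$ with $\Theta(\lambda)=1$, the functions $(1-\Theta(E))/(2\pi i(\lambda-E))$ are the reproducing kernels of $\mathcal K_\Theta$ at $\lambda$. They are mutually orthogonal, with squared norms $\theta'(\lambda)/2\pi$ [16]. Bessel's inequality and (8) give

$$\sum_\lambda\frac{|b_\phi(\lambda)|^2}{\theta'(\lambda)}\le K^2\|\phi\|^2_{L^2(0,L)} .$$

For $\phi\in L^2(-L,L)$ we have $\{\psi_\lambda,\phi\}=b_\phi(\lambda)+\overline{b_{\mathcal{PT}\phi}(\lambda)}$. Therefore

$$\sum_\lambda\frac{|\{\psi_\lambda,\phi\}|^2}{\theta'(\lambda)}\le2K^2\|\phi\|^2. \tag{9}$$

*Step 5: the whole line.* Let $\phi$ be a finite combination of eigenfunctions. By (7), (9) and the Cauchy–Schwarz inequality,

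$$|\{\chi,e^{-itH_L}\phi\}|\le\sum_\lambda\frac{|\{\chi,\psi_\lambda\}|\,|\{\psi_\lambda,\phi\}|}{|\{\psi_\lambda,\psi_\lambda\}|}\le2K^3\|\chi\|\,\|\phi\| .$$

Completeness gives $\|e^{-itH_L}\|\le2K^3$.

Extend $H_L$ by zero outside $[-L,L]$. The compactly supported functions in the domain of $H$ form a core, and on each of them $H_L=H$ for large $L$. By the Trotter–Kato theorem [19], $e^{-itH_L}\to e^{-itH}$ strongly, so the bound passes to $H$.

Finally, Sz.-Nagy's theorem [20] states that a one parameter group bounded by $C$ is unitary for an inner product $\langle\cdot,\eta\,\cdot\rangle$ with $C^{-2}\le\eta\le C^2$. This proves Theorem 2. ∎

**Persistence of complex energies**

Both directions of Theorem 1 use the following fact.

**Lemma.** *Let $H_n$ and $H$ have the form (1). Suppose that on each compact interval the coefficients of $H_n$ are uniformly bounded and converge weakly to those of $H$. Suppose also that $\|Y_n(x)\|$ and $\|Y(x)\|$ are dominated by one bounded function vanishing at infinity. Then every non real eigenvalue of $H$ is a limit of eigenvalues of $H_n$. The same holds if $H_n$ is $H$ restricted to $[-n,n]$, with $f=g$ at both ends.*

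*Proof.* By symmetry, take an eigenvalue $E_0$ with $\operatorname{Im}E_0>\delta>0$. Choose $a$ so that the dominating function is at most $\delta$ for $|x|\ge a$. For a solution with $\operatorname{Im}E>\delta$, (3) shows that $J=|f|^2-|g|^2$ satisfies

$$J'\le-2(\operatorname{Im}E-\delta)|\psi|^2\qquad(|x|\ge a).$$

For $X>a$, the values $g(a)/f(a)$ of solutions with $J(X)\ge0$ therefore fill nested closed discs $\Delta_X(E)$ inside the closed unit disc. A point common to all of them gives a solution that is square integrable at $+\infty$. Two independent such solutions would have a constant, nonzero and integrable Wronskian, which is impossible. So the discs shrink to a point $s_a(E)$. As a bounded limit of analytic functions, it is analytic in $E$.

Transfer matrices over compact intervals converge under the stated hypothesis, by the Arzelà–Ascoli theorem and uniqueness for the integral equation. For fixed $X$ and large $n$, the ratio $s_{a,n}(E)$ belonging to $H_n$ lies in a disc tending to $\Delta_X(E)$. Hence $s_{a,n}\to s_a$, locally uniformly by Montel's theorem. The same holds for $f/g$ at $-a$.

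The Wronskian of the left and right solutions thus converges locally uniformly. Its limit vanishes at $E_0$, but not for $\operatorname{Im}E>\sup\|Y\|$. Hurwitz's theorem completes the proof. ∎

**Proof of the criterion**

The implication (a) ⇒ (b) is immediate.

*(c) ⇒ (d).* In the derivative of $\Pi=\tau_+\tau_-$ the terms containing $v$ cancel:

$$\Pi'=\tau_-|A-\bar B\tau_+^2|+\tau_+|B-\bar A\tau_-^2|\ \ge\ (\Pi-1)\big(|B|\tau_++|A|\tau_-\big). \tag{10}$$

The equality shows that $\Pi$ is nondecreasing, and this holds for any pair of nonnegative solutions. If $\Pi>1$ at some point, then from there on $q=\sqrt\Pi$ satisfies $q'\ge|AB|^{1/2}(q^2-1)$. Since $\int^\infty|AB|^{1/2}=\infty$, $q$ becomes infinite at a finite point, contrary to (c).

*(d) ⇒ (a).* Absorb $W$ into $V_t$. Define $H_n$ by multiplying $A,B$ by $1-1/n$ on $|x|<n$, and setting $A=B=v=0$ on $|x|>n$. Let $\tau_{\pm,n}$ be its solutions of (2). By comparison, $\tau_{\pm,n}\le\tau_\pm$ on $[0,n]$.

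The difference $d=\tau_+-\tau_{+,n}$ satisfies, with a constant $C_n$,

$$d'\ge-C_nd+\tfrac1n|A-\bar B\tau_+^2|\qquad\text{on }[0,n].$$

If $\tau_+(n)>0$, the last term does not vanish almost everywhere, so $d(n)>0$. In every case $\tau_{+,n}(n)\tau_{-,n}(n)<1$.

Solutions with small positive initial values therefore exist on $[0,n]$, stay positive, and have product below $1$ at $n$. They are constant for $x>n$, and by monotonicity their product is below $1$ everywhere. Theorem 2 shows that $H_n$ has real spectrum. By the Lemma, so does $H$.

*(b) ⇒ (c).* Suppose that (c) fails. The map $(f,g)\mapsto(\bar g,\bar f)$ takes eigenfunctions of $H+W$ to eigenfunctions of $H^\dagger+W$ with the conjugate energy. Passing to $H^\dagger$ interchanges $\tau_+$ and $\tau_-$. We may therefore assume that $\tau_-\to\infty$ as $x\uparrow b$, with $b$ finite.

For a measurable $h$ with $|h|\le1$ and $h(-x)=\overline{h(x)}$, let $H[h]$ be (1) with coefficients $(iv,\,hA,\,\bar hB)$. A diagonal gauge transformation shows that $H+W$ is unitarily equivalent to $H[h_W]$, where

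$$h_W(x)=\exp\Big(2i\int_0^x(\operatorname{Re}V_t+W)\Big).$$

Every such $h$ is a weak-* limit of functions $h_W$ with $W$ smooth, even and compactly supported. To see this, divide out the fixed factor $h_0$ and approximate by step functions. Each number in the unit disc is the mean of two unimodular numbers, so rapid alternation gives approximating unimodular step functions. Their jumps can be smoothed by narrow bumps of $W$.

By the Lemma, it now suffices to find one $h$ for which $H[h]$ has a non real eigenvalue.

We take $h=0$ for $x>b$. For $\operatorname{Im}E>0$, the solution decaying at $+\infty$ then has $g/f=0$ at $b$. At the energy $\bar E$ it has $g/f=\infty$. Let $T_E$ be the Möbius map taking $g/f$ at $b$ to $g/f$ at $0$. By $\mathcal{PT}$ symmetry, $E$ is an eigenvalue exactly when

$$T_E(0)=\overline{T_{\bar E}(\infty)}. \tag{11}$$

At $E=0$ the ratio $z=g/f$ obeys

$$z'=-2vz+i\bar hB+ihAz^2. \tag{12}$$

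On $[0,b)$ choose a measurable unimodular $\zeta$ with $i\bar\zeta(B-\bar A\tau_-^2)=|B-\bar A\tau_-^2|$, and put

$$\omega(x)=2\int_0^x\tau_-\operatorname{Re}(\zeta A),\qquad h=\zeta e^{-i\omega}.$$

Then $z=\tau_-e^{i\omega}$ solves (12), because

$$i\bar\zeta B+i\zeta A\tau_-^2=|B-\bar A\tau_-^2|+2i\tau_-^2\operatorname{Re}(\zeta A).$$

This solution runs from $z(0)=0$ to $z(b)=\infty$. Hence $T_0(\infty)=0$, and so $T_0(0)\neq0$. By continuity we can fix a purely imaginary $E$, with $\operatorname{Im}E>0$ small, such that

$$|T_E(0)|>|T_{\bar E}(\infty)| .$$

Now replace $h$ by $\mu h$, $0\le\mu\le1$. At $\mu=0$ the two sides are $0$ and $\infty$. For some $\mu$ they are therefore equal, as elements of $[0,\infty]$.

Finally, multiplying $h$ by $e^{i\varphi}$ on $x>0$ multiplies the left side of (11) by $e^{-i\varphi}$ and the right side by $e^{i\varphi}$. A suitable $\varphi$ gives (11), so (b) fails. This proves Theorem 1. ∎

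**Explicit Examples:**

With $\tau_\pm=\tan(\vartheta_\pm/2)$, equations (2) become

$$\vartheta_\pm'=2\big(\pm v\sin\vartheta_\pm+|M\cos\vartheta_\pm\pm N|\big), \tag{13}$$

and (c) says that neither angle reaches $\pi$.

**(i) Square profiles**

Suppose that $Y=0$ for $|x|>a$ and $\int^\infty|A|=\infty$. Beyond $a$, both equations (2) read $\tau'=|A|\,|1-\tau^2|$. The criterion is therefore that $\tau_\pm$ exist on $[0,a]$ and $\tau_\pm(a)\le1$. If both inequalities are strict, solutions with small positive initial values satisfy the hypothesis of Theorem 2.

Take $m,\gamma>0$ and $\Omega=\sqrt{m^2+\gamma^2}$, with each interaction supported in $|x|<a$. The faster of the two angles in (13) must not pass $\pi/2$ before $x=a$. Separation of variables gives the following conditions.

| Interaction | Spectrum real for every $W$ if and only if |
|---|---|
| $V_t=i\gamma\operatorname{sgn}x$ | $(m+\gamma)\tanh(a\Omega)\le\Omega$ |
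| $V_s=i\gamma\operatorname{sgn}x$ | $2a\le\int_0^{\pi/2}(\gamma^2+m^2\cos^2\vartheta)^{-1/2}\,d\vartheta$ |
| $V_p=i\gamma$ | $2a\le\int_0^{\pi/2}(\gamma+m\cos\vartheta)^{-1}\,d\vartheta$ |

Strict inequality gives a bounded positive metric.

**(ii) An arbitrary Hermitian background**

Put $\Phi(x)=\int_0^x|M|$ and suppose that

$$I=\int_0^\infty\|Y(x)\|\,e^{2\Phi(x)}dx<\frac\pi4. \tag{14}$$

Then Theorem 2 holds with $K=\tan(\pi/4+I)$. To prove this, set

$$r=e^{-2\Phi}\tan\int_x^\infty\|Y\|e^{2\Phi},\qquad \rho=\frac{1-r}{1+r}.$$

We have $K^{-1}\le\rho\le1$ and $-r'\ge2|M|r+\|Y\|(1+r^2)$. The latter inequality is equivalent to

$$\rho'\ge|M|(1-\rho^2)+\|Y\|(1+\rho^2),$$

so $\rho$ is a supersolution of both equations (2).

The constant $\pi/4$ is optimal. Take $v=M=0$ and $|N|=\gamma$ on $(0,a)$, with a free massive fermion outside. Then $\tau_\pm=\tan\gamma x$, and the criterion fails for $I=\gamma a>\pi/4$.

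The factor $2$ in the exponent is also optimal. Take $A=B=m$, and let $v\ge0$ be supported in $[a,a+1]$ with integral $\Gamma=2e^{-2ma}$. For large $a$,

$$\tau_+(a+1)\ge e^{2\Gamma}\tanh ma>1 .$$

Yet the integral in (14) tends to zero as $a\to\infty$ if $2\Phi$ is replaced by $c\Phi$ with $c<2$.

### 2.2 Non Hermitian Pseudoscalar Interaction

We now take $V_t=V_s=0$ and $V_p=u+iw$, with $u$ real and odd and $w$ real and even. In the original representation,

$$H=H_0+m\sigma_3,\qquad H_0=Q+\tilde Q,$$

$$Q=\begin{pmatrix}0&-i(\partial_x+V_p)\\0&0\end{pmatrix},\qquad \tilde Q=\begin{pmatrix}0&0\\ i(-\partial_x+V_p)&0\end{pmatrix}.$$

Since $\sigma_3$ anticommutes with $H_0$, we have $H^2=H_0^2+m^2$.

The algebra in [1] is stated for a positive definite $\eta$, but the operator offered there is parity, which is indefinite. Theorem 2 supplies a positive one whenever $H_0$ satisfies its hypothesis. If $\eta$ is a metric for $H_0$, so is $\tfrac12(\eta+\sigma_3\eta\sigma_3)$, which is block diagonal. For this metric, $\tilde Q$ is the adjoint $Q^\#$ of $Q$, and $H$ is self adjoint for every $m$. The pseudo supersymmetry is then similar to an ordinary supersymmetry.

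When no electrostatic potential is added, the partner structure gives real energies far beyond the range of Theorem 1.

**Theorem 3.** *Let $V_p$ be locally absolutely continuous, with $w\ge0$, $w\to0$ at infinity, and*

$$2|u|\,w\le-w'\qquad\text{a.e. on }x>0. \tag{15}$$

*Then $E^2$ is real and $E^2\ge m^2-w(0)^2$ for every $E$ in the spectrum of $H$. In particular, the spectrum is real if $m\ge w(0)$.*

Condition (15) is unchanged when $w$ is multiplied by a positive constant. The case $u=0$ is the Klaus–Shaw theorem [8] for even profiles. For $u=\pm w'/2w$ one partner is Hermitian, as in [9]. Theorem 3 covers every odd $u$ between these two extremes.

*Proof.* Points $k$ of the spectrum of $H_0$ satisfy $|\operatorname{Im}k|\le w(0)$. By spectral mapping, it suffices to show that $\varepsilon=k^2$ is real. By the Lemma, we may work on $[-L,L]$ with $\psi_2(\pm L)=0$.

Put $\phi=\psi_1$ and $\chi=\phi'-V_p\phi$. Then $\chi'=-V_p\chi-\varepsilon\phi$, and $\phi,\chi$ solve the partner Schrödinger equations with energy $\varepsilon$ and potentials $U_{1,2}=V_p^2\pm V_p'$. Condition (15) says exactly that

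$$\operatorname{Im}U_1\le0\le\operatorname{Im}U_2\qquad(x>0).$$

Take the solution with $\phi(L)=1$ and $\chi(L)=0$, and let $r(\varepsilon)=\chi(0)/\phi(0)$. Integration by parts gives

$$\operatorname{Im}(\bar\phi\phi')(0)=w(L)+\int_0^L\operatorname{Im}(\varepsilon-U_1)|\phi|^2>0\qquad(\operatorname{Im}\varepsilon>0),$$

$$\operatorname{Im}(\bar\chi\chi')(0)=\int_0^L\operatorname{Im}(\varepsilon-U_2)|\chi|^2<0\qquad(\operatorname{Im}\varepsilon<0).$$

At the origin, $\phi'/\phi=r+iw(0)$ and $\chi'/\chi=-iw(0)-\varepsilon/r$. With $r^*(\varepsilon)=\overline{r(\bar\varepsilon)}$, the functions $r$ and $\varepsilon/r^*$ are therefore analytic in the upper half plane, where

$$\operatorname{Im}r>-w(0),\qquad \operatorname{Im}(\varepsilon/r^*)<w(0).$$

Thus $r/r^*=r\cdot(\varepsilon/r^*)\cdot\varepsilon^{-1}$ is a product of three analytic functions, each with values in a half plane. Such a product belongs to the Smirnov class, so it is bounded by the essential supremum of its boundary modulus [21]. That modulus is $1$.

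By $\mathcal{PT}$ symmetry, the eigenvalue condition is $r=-r^*$. If it held at a point with $\operatorname{Im}\varepsilon>0$, the maximum principle would make it an identity, contradicting discreteness of the spectrum. Complex conjugation excludes $\operatorname{Im}\varepsilon<0$. ∎

**Explicit Examples:**

**(i) Scarf II interaction**

Let $V_p=\kappa\tanh x+i\gamma\operatorname{sech}x$ with $\gamma>0$. Write $\operatorname{gd}x=2\arctan\tanh(x/2)$, so that $\operatorname{gd}'x=\cos\operatorname{gd}x=\operatorname{sech}x$.

The function $\operatorname{gd}(x+x_0)$, $x_0\ge0$, is a supersolution of both equations (13) if $(m+\gamma e^{x_0})^2+\kappa^2\le\frac14$. Theorem 2 therefore gives a metric for every $W$ when

$$(m+\gamma)^2+\kappa^2<\tfrac14 .$$

Applied to $H_0$, it gives pseudo supersymmetry with a positive metric when $\gamma^2+\kappa^2<\frac14$.

For $\kappa=0$ and $m>0$, the spectrum is real for every $W$ *if and only if* $m+\gamma\le\frac12$. Sufficiency follows by taking $x_0=0$. For necessity, write $\vartheta_-=\operatorname{gd}\xi$ as long as $\vartheta_-<\pi/2$. Then

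$$\xi'=2m+2\gamma\,\frac{\cosh\xi}{\cosh x}.$$

If $m+\gamma>\frac12$, then $\xi-x$ grows at least linearly and satisfies $(\xi-x)'\ge\gamma e^{\xi-x}-1$. So $\xi$ blows up, and $\vartheta_-$ crosses $\pi/2$ with positive speed. Afterwards $\vartheta_-$ is nondecreasing and $\vartheta_-'\ge2(m|\cos\vartheta_-|-\gamma\operatorname{sech}x)$, so it reaches $\pi$.

**(ii) Dirac oscillator with an imaginary Gaussian**

For $V_p=\kappa x+i\gamma e^{-x^2}$, condition (15) holds when $|\kappa|\le1$. Hence $E^2$ is real for every $\gamma>0$, and all energies are real when $\gamma\le m$. No solution of the wave equation is needed.

## 3 Conclusion

For massive fermions with an asymptotically Hermitian $\mathcal{PT}$ symmetric interaction, equations (2) decide exactly whether the spectrum is real in every real even electrostatic potential. When they blow up, a smooth potential of compact support already produces complex energies. When they have supersolutions as in Theorem 2, the Hamiltonian is similar to a self adjoint one, with explicit uniform bounds. Pseudo supersymmetry gives a second reality condition, valid at strong pseudoscalar coupling.

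Failure of the criterion means that some electrostatic potential breaks reality, and a particular one may still leave the spectrum real. We make no claim about a bounded metric exactly at the threshold. Theorems 1 and 3 require a decaying non Hermitian part, so they do not apply to the shifted singular oscillator of [1].

## References

1. A. Sinha and P. Roy, Mod. Phys. Lett. A **20** (2005) 2377.
2. A. Mostafazadeh, Nucl. Phys. B **640** (2002) 419.
3. V. G. C. S. dos Santos, A. de Souza Dutra and M. B. Hott, arXiv:0903.3930.
4. F. Cannata and A. Ventura, arXiv:1001.2964.
5. E. Caliceti, S. Graffi and J. Sjöstrand, arXiv:math-ph/0407052.
6. J.-C. Cuenin, A. Laptev and C. Tretter, arXiv:1207.6584.
7. D. Kramár and D. Krejčiřík, arXiv:2405.10009.
8. M. Klaus and J. K. Shaw, Phys. Rev. E **65** (2002) 036607; for the application to complex potentials see J. Yang, arXiv:1812.09765.
9. F. Cannata, G. Junker and J. Trost, arXiv:quant-ph/9805085.
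10. O. A. Veliev, arXiv:2608.27059.
11. A. Benbernou, N. Boussekkine, N. Mecherout, T. Ramond and J. Sjöstrand, arXiv:1506.01898.
12. G. Bastin and J.-M. Coron, Systems Control Lett. **60** (2011) 900.
13. P. Dorey, C. Dunning and R. Tateo, J. Phys. A **34** (2001) 5679.
14. K. C. Shin, Commun. Math. Phys. **229** (2002) 543.
15. T. Ramond, arXiv:2612.06010.
16. D. N. Clark, J. Analyse Math. **25** (1972) 169.
17. J. Weidmann, *Spectral Theory of Ordinary Differential Operators* (Springer, 1987).
18. I. C. Gohberg and M. G. Krein, *Introduction to the Theory of Linear Nonselfadjoint Operators* (AMS, 1969).
19. K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations* (Springer, 2000).
20. B. Sz.-Nagy, Acta Sci. Math. (Szeged) **11** (1947) 152.
21. P. L. Duren, *Theory of $H^p$ Spaces* (Academic Press, 1970).
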